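\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\cone}{\mathrm{cone}}
\begin{document}
\title{Mutation-equivalence of weighted projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Akhtar and Kasprzyk characterised the one-step mutations between weighted projective planes. We determine when two weighted projective planes are joined by an arbitrary sequence of mutations, or by arbitrary $\Q$-Gorenstein deformations. One-step mutations suffice except for one explicit infinite family and two sporadic pairs. We also prove that two fake weighted projective planes are joined by one-step mutations exactly when they are deformation equivalent through del Pezzo surfaces of Picard rank one with cyclic quotient singularities.
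\end{abstract}
\maketitle

\section{Introduction}
A Fano polygon defines a toric del Pezzo surface, and a mutation of polygons~\cite{ACGK12} gives a $\Q$-Gorenstein deformation between the two surfaces~\cite{Ilt12,ACC16}. Akhtar and Kasprzyk~\cite[Proposition~1.1]{AK16} described the \emph{one-step mutations}, which take a triangle to a triangle. For weighted projective planes these are
$$\Proj(\lambda_0,\lambda_1,\lambda_2)\longmapsto\Proj\left(\lambda_1,\lambda_2,\frac{(\lambda_1+\lambda_2)^2}{\lambda_0}\right),\qquad\text{where }\lambda_0\mid(\lambda_1+\lambda_2)^2.$$
The planes obtained from a given one in this way form a tree. It contains a unique triple of weights with least sum, the \emph{minimal weights}~\cite[\S3.3]{AK16}. A general sequence of mutations passes through polygons with more vertices, and so might join two different trees. We find all cases in which it does.

\begin{thm}\label{thm:main}
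Let $X$ and $X'$ be weighted projective planes. The following are equivalent.
\begin{enumerate}
\item[(i)] $X$ and $X'$ are $\Q$-Gorenstein deformation equivalent.
\item[(ii)] The triangles of $X$ and $X'$ are joined by a sequence of mutations.
\item[(iii)] The minimal weights of $X$ and $X'$ are equal, or form one of these pairs:
\begin{enumerate}
\item[(a)] $(a,b,c)$ and $\left(1,\,a(a+b-1)^2/b,\,c\right)$, where $1<a<b$, $ab\mid(a+b-1)^2$, and $c=(a+b)(a+b-2)$;
\item[(b)] $(2,9,55)$ and $(1,32,55)$;
\item[(c)] $(4,49,689)$ and $(1,529,689)$.
\end{enumerate}
\end{enumerate}
\end{thm}

Family~(a) is infinite, and its smallest member is the pair $\Proj(3,4,35)$, $\Proj(1,27,35)$. In every pair exactly one triple contains the weight $1$, so a deformation class contains at most two trees of weighted projective planes.

Our second result identifies the deformations that one-step mutations account for. It has no exceptions, and holds for every multiplicity.

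\begin{thm}\label{thm:fake}
Let $X$ and $X'$ be fake weighted projective planes. The following are equivalent.
\begin{enumerate}
\item[(i)] $X$ and $X'$ are joined by a sequence of one-step mutations.
\item[(ii)] $X$ and $X'$ are joined by $\Q$-Gorenstein families of del Pezzo surfaces of Picard rank one with cyclic quotient singularities.
\end{enumerate}
If $X$ has a non-$T$-singularity then these are also equivalent to:
\begin{enumerate}
\item[(iii)] $X$ and $X'$ are joined by $\Q$-Gorenstein families of del Pezzo surfaces, all of which have the same non-$T$-singularities.
\end{enumerate}
If $X$ has three non-$T$-singularities then it is the only fake weighted projective plane in its $\Q$-Gorenstein deformation class.
\end{thm}

When $X$ has only $T$-singularities, both theorems follow from the classification of Hacking and Prokhorov~\cite[Theorem~4.1]{HP10}, which we use for that case. Beyond it, Kasprzyk, Nill, and Prince~\cite{KNP17} classify the mutation classes whose residual singularities are of type $\frac13(1,1)$, and Hausen and Kir\'aly~\cite{HK24} treat the planes of integral degree. Moraga and Z\'u\~niga~\cite{MZ25} classify the degenerations of $\Proj(1,1,n)$, and show that almost all weighted projective planes have no non-trivial degeneration. For one-step mutations in higher dimensions see~\cite{CGKN,Cho26}.

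The equivalence of~(i) and~(ii) in Theorem~\ref{thm:main} is a case of~\cite[Conjecture~A]{ACC16}. Corti~\cite{Cor23} sketches a proof of that conjecture, due to Hacking; we do not rely on it. Our contribution is the explicit classification~(iii). It cannot be read off from the singularity content of~\cite{AK14}, as Example~\ref{ex:content} shows. We do not classify fake planes with one or two non-$T$-singularities under unrestricted deformation; see Remark~\ref{rem:fake}.

In~\S\ref{sec:deformations} we compute the second homology of a general deformation of $X$. This gives Theorem~\ref{thm:fake}, and reduces Theorem~\ref{thm:main} to a congruence between two solutions of a Markov-type equation, which we solve. In~\S\ref{sec:pairs} we construct mutations joining the exceptional pairs.

\section{Mutations and deformations of Fano polygons}\label{sec:review}
We work over $\C$. Let $N\cong\Z^2$ have dual lattice $M$. A \emph{Fano polygon} is a convex lattice polygon in $N_\Q$ with primitive vertices and with the origin in its interior. Let $\sigma=\cone\{u,u'\}$ with $u,u'$ primitive. Its \emph{length} $\ell$ is the lattice length of the segment from $u$ to $u'$, and its \emph{height} $h$ is the lattice distance from the origin to the line through that segment. Its \emph{order} is $\ord(\sigma)=|\det(u,u')|=h\ell$. Following~\cite{AK14}, write
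$$\ell=nh+\rho,\qquad 0\leq\rho<h.$$
The cone defines a $T$-singularity (possibly a smooth point) if and only if $\rho=0$. We then call it a \emph{$T$-cone}, and say that it is \emph{primitive} if $n=1$.

Suppose that a Fano polygon has a bottom edge of length at least $nh$ on the line $q=-h$ of the $(p,q)$-plane. The \emph{mutation} with factor $\conv\{(0,0),(n,0)\}$ fixes the left-hand boundary of the polygon and applies the shear $(p,q)\mapsto(p+nq,q)$ to the right-hand boundary. Every mutation has this form in suitable coordinates.

Let $X$ be the fake weighted projective plane of a Fano triangle $P=\conv\{v_0,v_1,v_2\}$. Write $\sigma_i$ for the cone over the edge opposite $v_i$, write $h_i,\ell_i,n_i,\rho_i$ for its invariants, and put $r_i=\ord(\sigma_i)$. Then
\begin{equation}\label{eq:degree}
r_0v_0+r_1v_1+r_2v_2=0,\qquad K_X^2=\frac{(r_0+r_1+r_2)^2}{r_0r_1r_2}.
\end{equation}
In particular $P$ is determined by the $r_i$ together with one cone and the labelling of its rays. Each $\ell_i$ divides the normalised area $r_0+r_1+r_2$. The surface $X$ is a weighted projective plane exactly when the $r_i$ are pairwise coprime, and they are then its weights.

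There is a one-step mutation at $\sigma_i$ exactly when $\sigma_i$ is a $T$-cone~\cite[Proposition~3.9]{AK16}. In coordinates it is
\begin{equation}\label{eq:onestep}
\conv\{(a,-h),(a+nh,-h),(b,H)\}\longmapsto\conv\{(a,-h),(b,H),(b+nH,H)\}.
\end{equation}
The other two cones keep their isomorphism types. The new cone is a $T$-cone with the same $n$, and its order is the second root of the degree formula~\eqref{eq:degree}, regarded as a quadratic in $r_i$.

By a \emph{del Pezzo surface} we mean a projective surface with quotient singularities and ample anticanonical divisor. A flat family is \emph{$\Q$-Gorenstein} if it is locally induced by equivariant deformations of index one covers. Two del Pezzo surfaces are \emph{$\Q$-Gorenstein deformation equivalent} if they are joined by a finite chain of such families of del Pezzo surfaces over connected bases. We use the following known facts.
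\begin{enumerate}
\item[(D1)] The $\Q$-Gorenstein deformations of a quotient singularity are unobstructed, and $T$-singularities deform only to $T$-singularities. For the singularity of a cone, a versal family is
$$\{z_1z_2=z_3^{\rho}\,g(z_3^h)\}/\mu_h,$$
where $g$ runs over the monic polynomials of degree $n$ near $z^n$. See~\cite[\S2]{HP10} and~\cite{ACC16}.
\item[(D2)] For a del Pezzo surface with $H^0(-K)\neq0$, the map from its $\Q$-Gorenstein deformations to those of its singularities is smooth. See~\cite[\S3]{HP10} and~\cite{ACC16}.
\item[(D3)] The Milnor fibre $F$ of the $\Q$-Gorenstein smoothing of a primitive $T$-cone has $H_2(F)=0$ and $H_1(F)=\Z/h$. The first homology $\Z/h^2$ of the link surjects onto $H_1(F)$. See, for example,~\cite{Hac13}.
\item[(D4)] Polygons related by a mutation define $\Q$-Gorenstein deformation equivalent surfaces~\cite{Ilt12}, \cite[Theorem~3]{ACC16}.
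\end{enumerate}

\section{Deformations of triangles}\label{sec:deformations}
Throughout, $X$ and $X'$ are fake weighted projective planes, and the data attached to $X'$ carry a prime.

\subsection{The homology of a general deformation}
We use two subdivisions $\Sigma$ of the fan of $X$. In the \emph{full} subdivision~\cite{AK14} each $\sigma_i$ is cut, at lattice points of its edge, into $n_i$ primitive $T$-cones and, if $\rho_i>0$, one cone of length $\rho_i$ placed at an end. In the \emph{partial} subdivision we cut only the $T$-cones. In either case we call the non-$T$-cones of $\Sigma$ \emph{marked}.

Let $Z\to X$ be the corresponding crepant toric morphism. We regard an invariant divisor $D$ on $Z$ as an integer-valued function on the ray generators, so that $\Cl(Z)$ consists of such functions modulo $M$. For a cone $\sigma=\cone\{u,u'\}$ of $\Sigma$, listed anticlockwise, put $\delta_\sigma D=D(u')-D(u)$. If $E$ vanishes at $v_0,v_1,v_2$, the toric intersection numbers give
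\begin{equation}\label{eq:form}
-D\cdot E=\sum_{\sigma\in\Sigma}\frac{\delta_\sigma D\;\delta_\sigma E}{\ord(\sigma)}.
\end{equation}
Define
$$A(\Sigma)=\{D\in\Cl(Z)\mid\text{the height of $\sigma$ divides $\delta_\sigma D$ for every unmarked $\sigma$}\},$$
and equip it with the intersection form. For each marked cone there is a restriction map
$$\res_\sigma:A(\Sigma)\to\Cl(\sigma):=\Z^2/M,\qquad D\mapsto(D(u),D(u')).$$
The marked cones separate the rays into \emph{chains}. We write $B_j\in A(\Sigma)$ for the indicator function of the $j$th chain, so that $\sum B_j=-K$.

\begin{remark}\label{rem:position}
In a full subdivision it does not matter at which end the marked cone is placed. We can move it past an unmarked cone of the same edge, keeping the increment of $D$ across each cone. This preserves the $B_j$, and it preserves the form by~\eqref{eq:form}. It changes $\res_\sigma D$ by a multiple of $(h,h)$, which lies in $M$.
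\end{remark}

The next proposition combines standard tools: simultaneous partial resolution as in~\cite{BC94}, and the specialisation of homology as in~\cite{Hac13}. Passing to a general anticanonical pair is also a feature of the approach to Conjecture~A in~\cite{Cor23}.

\begin{prop}\label{prop:invariant}
Suppose that $X$ has a non-$T$-singularity, and that either
\begin{enumerate}
\item[(a)] $X$ and $X'$ are $\Q$-Gorenstein deformation equivalent, and $\Sigma,\Sigma'$ are full; or
\item[(b)] $X$ and $X'$ satisfy Theorem~\ref{thm:fake}\textup{(iii)}, and $\Sigma,\Sigma'$ are partial.
\end{enumerate}
Then there are bijections $\sigma\mapsto\sigma'$ of marked cones and $B_j\mapsto B'_j$ of chains, lattice isomorphisms $\psi_\sigma:\sigma\to\sigma'$ taking rays in $B_j$ to rays in $B_j'$, and a group isomorphism $\varphi:A(\Sigma)\to A(\Sigma')$ preserving the form, such that
$$\varphi(B_j)=B_j',\qquad\res_{\sigma'}\circ\varphi=(\psi_\sigma)_*\circ\res_\sigma.$$
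\end{prop}
\begin{proof}
By Kawamata--Viehweg vanishing, the spaces $H^0(-K)$ form a vector bundle on the algebraic stack of $\Q$-Gorenstein families of del Pezzo surfaces. On the connected component containing $X$ this bundle has positive rank. That component is therefore smooth, by (D1) and (D2). In case~(a) call it $\mathcal M$.

In case~(b) let $\mathcal M$ be the connected component through $X$ of the locus of surfaces with the same non-$T$-singularities as $X$. When $\rho>0$, a fibre of the family in (D1) has exactly one non-$T$-singularity, and its order is less than $h\ell$ unless $g=z^n$. So the locus is locally defined by requiring the non-$T$-singularities to deform trivially. It is smooth by (D2).

In both cases $\mathcal M$ is irreducible and contains $X'$. Hence the stack $\mathcal V$ of pairs $(S,B)$, with $S\in\mathcal M$ and $B\in|{-K_S}|$, is irreducible. By generic topological triviality~\cite{Ver76} it has a dense open substack $\mathcal V^\circ$ whose pairs are all homeomorphic, by maps preserving the complex orientations. It suffices to recover the data in the statement from the topology of one such pair. The same argument then applies to $X'$.

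Choose an arc in $\mathcal V$ through the toric pair $(X,\partial X)$ whose general member $(S,B)$ lies in $\mathcal V^\circ$. By (D2) we may assume that the polynomial $g$ has distinct non-zero roots at every $T$-cone, and in case~(a) at every cone. After a base change the roots $t_1,\ldots,t_n$ are functions on the arc. Blowing up the ideal $(z_1,z_3^h-t_1)$ does not change the general fibre, and produces two charts of the form
$$\{z_1z_2=z_3^h-t_1\}/\mu_h,\qquad\Big\{z_1z_2=z_3^\rho\prod_{j>1}(z_3^h-t_j)\Big\}/\mu_h.$$
Repeating this exhibits $(S,B)$ as a deformation of $(Z,\partial Z)$. The unmarked points of $Z$ are smoothed, and the marked singularities deform trivially.

Let $F_\sigma\subset S$ be the Milnor fibres at the unmarked points. Collapsing them gives a map $S\to Z$, and by (D3) an exact sequence
$$0\to H_2(S,\Z)\to H_2(Z,\Z)=\Cl(Z)\to\bigoplus H_1(F_\sigma).$$
The first map preserves intersection numbers. The second factors through the local class groups $\Cl(\sigma)\cong\Z/h^2$. Such a group has a unique subgroup of index $h$, namely that given by $h\mid\delta_\sigma D$. Hence $H_2(S,\Z)=A(\Sigma)$.

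Near a marked point the surfaces are a fixed cyclic quotient of $\C^2$. The equation of $B$ on $\C^2$ is close to the product of the two coordinates, and transforms by the same character. It has no constant term, because the point is not Gorenstein. It has no linear term, because neither coordinate is invariant. So $B$ still has two branches there, deforming those of $\partial Z$. Near an unmarked point $B$ is a deformation of a reduced curve germ, and is connected.

Thus the marked cones correspond to the singular points $p$ of $S$. The $B_j$ are the classes of the closures of the connected components of $B\setminus\mathrm{Sing}(S)$. The map $\res_\sigma$ is $H_2(S)\to H_2(S,S\setminus p)$. Finally, the two branches of $B$ at $p$ generate $H_2(S,S\setminus p)$, and their lattice of relations is $M\subset\Z^2$. This sublattice determines $\sigma$ with its labelled rays.
\end{proof}

\begin{lemma}\label{lem:sublattice}
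Let $N_\Sigma\subset N$ be generated by the primitive vectors parallel to the edges of the unmarked cones. In Proposition~\ref{prop:invariant}, each $\psi_\sigma$ takes $N_\Sigma$ to $N_{\Sigma'}$.
\end{lemma}
\begin{proof}
It is enough to characterise, in terms of the preserved data, those $w\in M_\Q$ that are integral on $N_\Sigma$. We claim that $w$ is integral on $N_\Sigma$ if and only if there are $\beta_j\in\Q$ and $D\in A(\Sigma)$ such that $D=\sum\beta_jB_j$ in $A(\Sigma)\otimes\Q$ and $\res_\sigma D$ is represented by the values of $w+\sum\beta_jB_j$.

If $w$ is integral on $N_\Sigma$ then it is constant modulo $\Z$ on each chain. We can then choose the $\beta_j$ so that $D=w+\sum\beta_jB_j$ is integer-valued, and this $D$ lies in $A(\Sigma)$. Conversely, given $D$ and the $\beta_j$, write $D=w_1+\sum\beta_jB_j$ as functions, with $w_1\in M_\Q$. The divisibility conditions on $D$ say that $w_1$ is integral on $N_\Sigma$, and the condition on $\res_\sigma D$ says that $w-w_1\in M$.
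\end{proof}

\subsection{Triangles with one non-$T$-cone}\label{subsec:hyperbola}
Suppose that $\sigma_0$ is the only non-$T$-cone. We drop the subscript from its invariants $r,h,\ell,n,\rho$. Put $x=\sqrt{r_1}$, $y=\sqrt{r_2}$, and $\theta=\sqrt{rK_X^2}$. Then~\eqref{eq:degree} becomes
\begin{equation}\label{eq:markov}
x^2+y^2+r=\theta xy.
\end{equation}
Hence $\theta=2\cosh\tau$ for some $\tau>0$, and there is a unique real $t$ with
$$x=C(t+\tau/2),\qquad y=C(t-\tau/2),\qquad\text{where }C(t)=\frac{\sqrt r\cosh t}{\sinh\tau}.$$
Once $v_1$, $v_2$, and the degree are fixed, $t$ determines the triangle. By~\eqref{eq:onestep} the two one-step mutations, normalised to fix $\sigma_0$, send $(x,y)$ to $(\theta x-y,x)$ and to $(y,\theta y-x)$. They are therefore the translations $t\mapsto t\pm\tau$.

For two solutions of~\eqref{eq:markov}, with parameters $t$ and $t'$, the addition formulae give
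\begin{equation}\label{eq:sinh}
\frac{x'y-xy'}{r}=\frac{\sinh(t'-t)}{\sinh\tau},\qquad\frac{xx'-yy'}{r}=\frac{\sinh(t'+t)}{\sinh\tau}.
\end{equation}
Since $rv_0=-x^2v_1-y^2v_2$, the edge vectors $v_2-v_0$ and $v_1-v_0$ are positive multiples of $\gamma(t)$ and $\gamma(t+\tau)$ respectively, where
\begin{equation}\label{eq:direction}
\gamma(t)=xv_1+(\theta y-x)v_2=C(t+\tau/2)\,v_1+C(t-3\tau/2)\,v_2.
\end{equation}
As $t$ increases, the ray through $\gamma(t)$ turns strictly monotonically inside $\sigma_0$.

\subsection{Fake weighted projective planes and Picard rank one}
\begin{proof}[Proof of Theorem~\ref{thm:fake}]
The Picard rank of a del Pezzo surface is its Euler number minus two. Consider the $\C^*$-action with weights $(1,-1,0)$ on a fibre of the family in (D1). Counting fixed points shows that the Euler number of the fibre is the number of distinct roots of $z^\rho g(z)$. So a small deformation preserves the Picard rank exactly when this polynomial has a single root at each singularity. If $\rho>0$ this forces the singularity to deform trivially. If $\rho=0$ it either deforms trivially or becomes an $A_{n-1}$ point. Hence~(ii) implies~(iii). It also implies that the values $n>1$ at the $T$-singularities are preserved.

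\smallskip
\emph{\textup{(i)} implies \textup{(ii)}.} We use Ilten's deformation in the following form; compare~\cite{Ilt12,ACC16,Por18,HK24}. For the mutation~\eqref{eq:onestep}, take the complete toric threefold with rays $(0,0,1)$, $(1,0,1)$, $(a,-h,-nh)$, $(b,H,0)$ and corresponding Cox coordinates $z_1,\ldots,z_4$. Consider the hypersurfaces
$$z_1z_2=(\alpha z_3^h+\beta z_4^H)^n,\qquad(\alpha,\beta)\in\C^2\setminus\{0\}.$$
They are normal and meet the singular locus of the threefold in finitely many points, so they form a $\Q$-Gorenstein family. The fibres with $\beta=0$ and $\alpha=0$ are toric. Their fans are cut out by the planes $\{(p,q,0)\}$ and $\{(p,q,nq)\}$, and are the fans of the two triangles. The fibres with $\alpha\beta\neq0$ are isomorphic to one another. Near $(\alpha,\beta)=(1,0)$ we have $g=(z+\beta/\alpha)^n$ at the mutated cone. At the other two fixed points the deformation is trivial, since $z_1$ or $z_2$ can be eliminated. So all fibres are del Pezzo surfaces of Picard rank one with cyclic quotient singularities.

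\smallskip
\emph{No non-$T$-cones.} Assume~(ii). Then $X$ and $X'$ have the same $\{n_0,n_1,n_2\}$. By~\cite[Theorem~4.1]{HP10} and the description of solutions that follows it, there are fourteen possibilities for this triple, and each determines the multiplicity and the minimal weights. So the minimal triangles for $X$ and $X'$ have the same orders $r_i$. In each of the fourteen cases the equations $r_i=n_ih_i^2$ match the $n_i$ with these orders in only one way, and give some $h_i=1$. A cone of height one is determined by its order, and has an automorphism exchanging its rays. Hence the two minimal triangles are isomorphic.

\smallskip
In the remaining cases we use the anticanonical degrees of the chains. A ray in the interior of an edge contributes zero, and $v_i$ contributes
$$d_i=\frac{r_i(r_0+r_1+r_2)}{r_0r_1r_2}.$$

\emph{Three non-$T$-cones.} Assume only that $X$ and $X'$ are deformation equivalent, and apply Proposition~\ref{prop:invariant}(a). Each chain contains one vertex, so $d_i=d_i'$ when the vertices are labelled compatibly. Since $r_0=K_X^2/(d_1d_2)$, and similarly for $r_1$ and $r_2$, we obtain $r_i=r_i'$. The marked cone in $\sigma_0$ and the order $r_0$ determine $\sigma_0$ with its labelled rays. Hence $X\cong X'$.

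\smallskip
\emph{Two non-$T$-cones.} Assume~(iii) and apply Proposition~\ref{prop:invariant}(b). Label so that $\sigma_1,\sigma_2$ are marked and correspond to $\sigma_1',\sigma_2'$. Then $r_1=r_1'$ and $r_2=r_2'$. One of the two chains is $\{v_0\}$. If it corresponds to $\{v_0'\}$ then $d_0=d_0'$, so $r_0=r_0'$, and $\psi_{\sigma_1}$ identifies the triangles. Otherwise $d_0=d_1'+d_2'$, which gives $r_0=(r_1+r_2)^2/r_0'$, and $\psi_{\sigma_1}(v_0)=v_2'$. Mutate $P'$ at $\sigma_0'$, keeping $\sigma_1'$ fixed. By~\eqref{eq:onestep}, $v_2'$ becomes the common vertex of the two non-$T$-cones. So $\psi_{\sigma_1}$ identifies $P$ with the mutated triangle.

\smallskip
\emph{One non-$T$-cone.} Assume~(iii), identify $\sigma_0$ with $\sigma_0'$ by Proposition~\ref{prop:invariant}(b), and use the notation of~\S\ref{subsec:hyperbola}. After one-step mutations we have $t\leq t'<t+\tau$. Suppose that $t<t'$. Let $f_1,f_1',f_2,f_2'$ be the primitive vectors along $\gamma(t),\gamma(t'),\gamma(t+\tau),\gamma(t'+\tau)$. They occur in this order inside $\sigma_0$. By Lemma~\ref{lem:sublattice}, $f_1,f_2$ and $f_1',f_2'$ are bases of the same lattice. Hence
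$$f_1'=p_1f_1+p_2f_2,\qquad f_2'=-p_3f_1+p_4f_2$$
with all $p_i$ positive integers. The determinant $p_1p_4+p_2p_3$ is at least two, a contradiction. So $t=t'$.
\end{proof}

\subsection{Weighted projective planes and a congruence}
For the rest of this section $X$ and $X'$ are $\Q$-Gorenstein deformation equivalent \emph{weighted} projective planes. If they have only $T$-singularities then, by~\cite[\S4]{HP10}, their minimal weights are among $(1,1,1)$, $(1,1,2)$, $(1,2,3)$, $(1,4,5)$. These have distinct degrees, so the minimal weights agree. We therefore assume that $X$ has a non-$T$-singularity, and apply Proposition~\ref{prop:invariant}(a).

The group $\Cl(X)=\Z$ is torsion-free. So each element of $K^\perp\subset A(\Sigma)$ has a unique representative $D$ vanishing at $v_0,v_1,v_2$. Write the increments of $D$ across the unmarked cones in $\sigma_i$ as $h_i\xi_1,\ldots,h_i\xi_{n_i}$. By~\eqref{eq:form}, after reversing the sign of the form, $K^\perp$ is an orthogonal sum $\Lambda_0\oplus\Lambda_1\oplus\Lambda_2$. If $\rho_i=0$ then $\Lambda_i$ is the root lattice $A_{n_i-1}$. If $\rho_i>0$ then $\Lambda_i=\Z^{n_i}$, with norm
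\begin{equation}\label{eq:norm}
\sum_j\xi_j^2+\frac{h_i}{\rho_i}\Big(\sum_j\xi_j\Big)^2.
\end{equation}
In the second case let $e_j$ denote the standard basis vectors.

\begin{lemma}\label{lem:lattice}
Corresponding non-$T$-cones of $X$ and $X'$ have the same $n_i$. For these cones $\varphi$ maps $\Lambda_i$ to $\Lambda_i'$ by $\pm1$ times a permutation of the standard basis. The $T$-cones of $X$ and $X'$ have the same values of $n_i$, up to order.
\end{lemma}
\begin{proof}
Consider a non-zero lattice with norm~\eqref{eq:norm}. A vector with $\sum\xi_j\neq0$ has norm at least $1+h_i/\rho_i>2$, with equality only for $\pm e_j$. So the vectors of norm two generate the sublattice $\sum\xi_j=0$, and the $\pm e_j$ are the shortest vectors outside it. The lattice thus determines $h_i/\rho_i$, and is not a root lattice. No $e_j$ is a sum of two non-zero orthogonal vectors, and the $e_j$ have positive products with one another. Hence the lattice is indecomposable, and its isometries are $\pm1$ times permutations.

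A positive definite lattice splits uniquely into indecomposable sublattices (Eichler's theorem, see~\cite[Chapter~II, \S6]{MH73}). So $\varphi$ matches the non-zero summands. Corresponding marked cones have the same $h_i$ and $\rho_i$. Distinct non-$T$-cones have distinct ratios $h_i/\rho_i$, because the $h_i$ are pairwise coprime and $h_i>\rho_i$. The lemma follows.
\end{proof}

In particular the non-$T$-cones have the same orders. If there are at least two of them, then~\eqref{eq:degree} shows that $X$ and $X'$ are isomorphic or differ by a one-step mutation. So we are left with the situation of~\S\ref{subsec:hyperbola}.

There the pairwise coprime lengths $\ell$, $n_1h_1$, $n_2h_2$ all divide $r_0+r_1+r_2=\theta xy$. Therefore
\begin{equation}\label{eq:k}
\theta=k\ell,\qquad k=\kappa\sqrt{n_1n_2},\qquad\kappa\in\Z_{>0}.
\end{equation}
The numbers $r,h,\ell,n,\rho,k$, and $n_1n_2$ are the same for $X$ and $X'$. The congruences below are taken in the ring of algebraic integers, where $x,y,x',y'$ are invertible modulo~$r$.

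\begin{prop}\label{prop:congruence}
With suitable labelling, one of the following holds:
\begin{enumerate}
\item[(i)] $x'/y'\equiv x/y\pmod r$;
\item[(ii)] $n\geq1$, $\rho\in\{1,2\}$, and $x'/y'\equiv\omega x/y\pmod r$, where $\omega=1+2nh/\rho=2\ell/\rho-1$.
\end{enumerate}
\end{prop}
\begin{proof}
By Remark~\ref{rem:position} we may label the vertices and place the marked cones so that $\sigma$ contains $v_1$ and $\psi_\sigma(v_1)=v_1'$. Since $n=n'$, we also have $\psi_\sigma(v_2)=v_2'$. We identify $\sigma_0$ with $\sigma_0'$ in this way, and measure increments from $v_1$ towards $v_2$.

Let $D\in A(\Sigma)$ have values $(\alpha,\alpha+\beta)$ on $\sigma$, and increments $h\xi_1,\ldots,h\xi_n$ along the rest of the edge. Put $\Xi=\sum\xi_j$. The class of $D$ in $\Cl(\sigma_0)$ is
$$[D]=(\alpha,\alpha+\beta+h\Xi).$$
Represent $\varphi(D)$ by a function with the same values on $\sigma$, and with increments $h\xi_j'$. By~\eqref{eq:form} we have $-D\cdot e_j=\xi_j-\beta/\rho$. Lemma~\ref{lem:lattice} now gives, after reordering,
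$$\xi'_j-\beta/\rho=\varepsilon(\xi_j-\beta/\rho),$$
with a sign $\varepsilon$ independent of $D$. If $n=0$ or $\varepsilon=1$, then $[\varphi(D)]=[D]$.

Otherwise $\xi_j+\xi_j'=2\beta/\rho$. Since $h_1$ and $h_2$ are coprime, some $D$ has $\beta=1$, and so $\rho\mid2$. For every $D$ we obtain
$$[\varphi(D)]=(\alpha,\alpha+\omega\beta-h\Xi)=\omega[D].$$
The last equality holds because $(h,h)$ and $(0,r)$ vanish in $\Cl(\sigma_0)$, while $h\mid\omega-1$ and $\ell\mid\omega+1$.

Now $-K\cdot D$ is a fixed positive multiple of
$$\deg D=\sum r_iD(v_i)=D(v_0)\sum r_i+\big(D(v_1)-D(v_0)\big)r_1+\big(D(v_2)-D(v_0)\big)r_2.$$
The two differences are arbitrary multiples of $h_2$ and $h_1$ respectively. Since $r_i=n_ih_i^2$ for $i=1,2$, it follows that $\deg A(\Sigma)=h_1h_2\Z$. Choose $D$ of degree $h_1h_2$. Then $\varphi(D)$ has degree $h_1'h_2'$. The isomorphism $\Cl(\sigma_0)\to\Z/r$ taking $(0,1)$ to $1$ takes $[D]$ to
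$$\frac{\deg D}{r_2}=\frac{h_1}{n_2h_2}=\frac{x}{y\sqrt{n_1n_2}}.$$
Likewise it takes $[\varphi(D)]$ to $x'/(y'\sqrt{n_1n_2})$. This proves the congruences.
\end{proof}

\subsection{Solutions of the congruence}
Comparing two solutions by means of the expressions~\eqref{eq:sinh} is a familiar device in work on the uniqueness conjecture for Markov numbers; see~\cite{Aig13}. We repeatedly use the fact that a real algebraic integer with rational square is either zero or of absolute value at least one. Note that $xyx'y'$ is rational, by~\eqref{eq:markov}.

For $\vartheta>0$ define the Chebyshev sequence $U_j=U_j(\vartheta)$, $j\in\Z$, by
$$U_0=0,\qquad U_1=1,\qquad U_{j+1}=\vartheta U_j-U_{j-1}.$$

\begin{lemma}\label{lem:chebyshev}
Suppose that $\vartheta>0$ and $0\leq p<q$ have integer squares, and that $p^2+q^2-\vartheta pq=1$. Then $(p,q)=(U_j,U_{j+1})$ for some $j\geq0$ with $U_0<U_1<\cdots<U_{j+1}$.
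\end{lemma}
\begin{proof}
If $p=0$ then $q=1$. Otherwise $q^*=\vartheta p-q=(p^2-1)/q$ satisfies $0\leq q^*<p$. Its square is an integer, because $\vartheta pq$ is an integer. The pair $(q^*,p)$ solves the same equation, and we conclude by induction on $p^2$.
\end{proof}

\begin{prop}\label{prop:solve}
The minimal weights of $X$ and $X'$ are equal, or form one of the pairs in Theorem~\ref{thm:main}\textup{(iii)}.
\end{prop}
\begin{proof}
Since $y(\theta x-y)=x^2+r$, the residue of $x/y$ modulo $r$ is unchanged by one-step mutation. In case~(i) of Proposition~\ref{prop:congruence} we may therefore assume that $0\leq t'-t<\tau$. By~\eqref{eq:sinh}, $(x'y-xy')/r$ lies in $[0,1)$. It is an algebraic integer with rational square, so it vanishes, and $t=t'$.

Now consider case~(ii). Put $\nu=2/\rho\in\{1,2\}$, so that
$$\omega-1=\nu nh,\qquad\omega^2-1=\nu^2nr.$$
Interchanging the names of $x'$ and $y'$, we write the congruence as
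$$xx'\equiv\omega yy'\pmod r.$$
It is preserved by translating $t$ or $t'$ by $\tau$, by negating both, and by exchanging them. So we may assume that $0\leq t\leq t'\leq\tau-t$. If $t'=t$ or $t'=\tau-t$ then the minimal weights agree. We therefore assume that $0\leq t<t'<\tau-t$. This gives
\begin{equation}\label{eq:order}
1\leq y'<y\leq x<x',\qquad x/y\leq k\ell/2,\qquad0<xx'-yy'<r.
\end{equation}

\emph{Step 1: we have $xx'=\omega yy'$.} The number $(xx'-\omega yy')/r$ is an algebraic integer with rational square, and is less than $1$. Suppose that it is non-zero. Then it is at most $-1$, and so
$$\nu nyy'\geq\ell+\frac{xx'-yy'}{h}\geq\ell+1.$$
The second inequality holds because $\omega\equiv1\pmod h$, so that the fraction is a positive algebraic integer with rational square. Since $y>y'$, the integer $\nu ny^2$ is at least $\ell+2$.

Let $G(z)=k\ell z-z^2-1$, which increases on $[1,k\ell/2]$, and put $u=x/y$. By~\eqref{eq:markov},
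\begin{equation}\label{eq:bound}
k\ell-2=G(1)\leq G(u)=\frac{r}{y^2}\leq\frac{\nu\ell(\ell-\rho)}{\ell+2}.
\end{equation}
This is impossible if $\rho=2$ or $k\geq2$. Hence $\rho=1$, $k^2\in\{1,2,3\}$, and $\ell=nh+1$ with $h\geq2$.

We next exclude small values of $\ell$. If $k^2\in\{2,3\}$ then $k^2=n_1n_2$ is coprime to $r$. So $r\neq6$, and $\ell\geq4$. If $k=1$ then $x$ and $y$ are coprime integers and $\ell\mid x^2+y^2$. So $\ell\leq10$ would force $\ell=5$ and $h\in\{2,4\}$, or $\ell=10$ and $h\in\{3,9\}$. As $y>1$ is coprime to $r$, we would have $y\geq3$ or $y\geq7$ respectively. Both contradict $(\ell-2)y^2\leq r$. Thus $\ell\geq11$ when $k=1$.

With these bounds~\eqref{eq:bound} yields
$$G(u)\leq2\ell-6+\frac{12}{\ell+2}<2\ell-1-\frac4{k^2}=G(2/k),$$
and so $1\leq u<2/k$. Let $W$ be the positive integer $n(x^2+y^2)/\ell$. Equation~\eqref{eq:markov} gives $nkxy=\ell+W-1$. Therefore
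$$\frac2k\leq\frac{u+u^{-1}}{k}=\frac{\ell W}{\ell+W-1}<\frac{2}{k^2}+\frac12.$$
The fraction $\ell W/(\ell+W-1)$ increases with $W$. The lower bound gives $W\geq2$, and $W\geq3$ if $k=1$. If $k^2\geq2$ the fraction is then at least $8/5>3/2$. If $k=1$ it is at least $33/13>5/2$. Both contradict the upper bound, which proves Step~1.

\smallskip
\emph{Step 2: two conics.} Put $s=x/y'$ and $s'=x'/y$. Then $s,s'>1$ and $ss'=\omega$. The two instances of~\eqref{eq:markov} read
$$s^2y'^2+y^2+r=k\ell syy',\qquad s'^2y^2+y'^2+r=k\ell s'yy'.$$
Subtract the first from $s^2$ times the second, and divide by $r$. This calculation and its symmetric counterpart give
\begin{align}
s^2+\nu^2ny^2-\nu nk\,syy'&=1,\label{eq:conic1}\\
s'^2+\nu^2ny'^2-\nu nk\,s'yy'&=1.\label{eq:conic2}
\end{align}
In particular $s'$ is an algebraic integer, and so $s'^2\in\Z$.

Set $\vartheta=k\sqrt n\,y$ and $\zeta=\nu\sqrt n\,y'$. Then~\eqref{eq:conic2} is $s'^2+\zeta^2-\vartheta s'\zeta=1$. We have $\vartheta\geq2$, because $y^2\geq2$ and $y$ is an integer when $k=1$. Hence $s'\neq\zeta$, and by Lemma~\ref{lem:chebyshev} they are consecutive terms of the increasing sequence $U_j(\vartheta)$. Moreover
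$$0<\zeta<\nu\vartheta/k\leq2\vartheta\leq U_4.$$
So $\zeta$ is one of $U_1=1$, $U_2=\vartheta$, and $U_3=\vartheta^2-1$.

\smallskip
\emph{Step 3: the case $\zeta=1$.} Here $\nu=n=y'=1$ and $s'=\vartheta=ky$. So $x'=ky^2$ and $s=x$, and~\eqref{eq:conic1} becomes $x^2+y^2-kxy=1$. From $\ell-1=\omega=kxy$ we obtain $\ell=x^2+y^2$ and $h=\ell-2$. Setting $a=y^2$ and $b=x^2$, we have $k^2ab=(a+b-1)^2$. This is the pair~(a).

\smallskip
\emph{Step 4: the case $\zeta=\vartheta$.} Here $\nu y'=ky$, which forces $\nu=2$ and $k<2$. Since $s'>1$ we have $s'=\vartheta^2-1\in\Z$. So $s=\omega/s'$ is rational, and it is an integer by~\eqref{eq:conic1}. Now $x^2=s^2y'^2$ is coprime to $y^2$, so $y^2/y'^2$ is the fraction $4/k^2$ in lowest terms. Equation~\eqref{eq:conic1} becomes
$$ny^2(k^2s-4)=s^2-1.$$
Hence $k^2s-4$ is a positive divisor of $16-k^4$. For $k^2=3$ there is no such $s$. The remaining solutions are:
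\begin{align*}
k^2&=2,& (y^2,y'^2)&=(2,1),& (s,n)&\in\{(3,2),(5,2)\};\\
k^2&=1,& (y^2,y'^2)&=(4,1),& (s,n)&\in\{(5,6),(7,4),(9,4),(19,6)\}.
\end{align*}
In both rows $s'=4n-1$. Since $ss'=\omega\equiv1\pmod{2n}$, we need $s\equiv-1\pmod{2n}$. Only $(s,n)=(3,2)$ and $(7,4)$ survive.

The first has $\omega=21$, $h=5$, $\ell=11$, and weights $(2,9,55)$ and $(1,98,55)$. The second has $\omega=105$, $h=13$, $\ell=53$, and weights $(4,49,689)$ and $(1,900,689)$. One-step mutations replace $98$ by $32$ and $900$ by $529$, giving the pairs~(b) and~(c).

\smallskip
\emph{Step 5: the case $\zeta=\vartheta^2-1$.} Here $3\vartheta/2\leq\zeta<\nu\vartheta/k$, so $\nu=2$ and $k=1$. Then $y$ and $y'$ are integers. Since $\zeta=2\sqrt n\,y'$ is an integer, $n$ is a square. Thus $\zeta$ is even and $\vartheta$ is an integer. But $\vartheta^2-1<2\vartheta$ forces $\vartheta=2$ and $\zeta=3$, a contradiction.

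\smallskip
Finally, in each triple of Theorem~\ref{thm:main}(iii) the largest weight belongs to the non-$T$-cone. So no one-step mutation lowers the sum, and the triples are minimal.
\end{proof}

\section{An infinite number of exceptional pairs}\label{sec:pairs}
Proposition~\ref{prop:solve} and the reductions before it show that~(i) implies~(iii) in Theorem~\ref{thm:main}. By (D4),~(ii) implies~(i). It remains to join each exceptional pair by mutations.

Write the pair as $(y^2,x^2,h\ell)$ and $(1,k^2\alpha^2,h\ell)$, where $\ell=nh+\rho$ and
$$
\begin{array}{c|cccccc}
&(y^2,x^2)&k^2&\alpha&h&n&\rho\\\hline
\text{(a)}&(a,b)&(a+b-1)^2/ab&a&a+b-2&1&2\\
\text{(b)}&(2,9)&2&4&5&2&1\\
\text{(c)}&(4,49)&1&23&13&4&1
\end{array}
$$
In each case $1+k^2\alpha^2+h\ell=k^2\alpha\ell$. Both triples are pairwise coprime; in~(a) this holds because every prime factor of $k^2ab$ divides $a+b-1$. Computing determinants shows that the second plane has triangle
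\begin{equation}\label{eq:start}
\conv\{(-\alpha,-h),(\ell-\alpha,-h),(-\alpha,k^2\alpha-h)\}.
\end{equation}

Call a Fano quadrilateral \emph{final} if it has two parallel edges, one of height $h$ and length $\rho$ and one of height $1$ and length $n$, and its other two cones have orders $x^2$ and $y^2$. Mutating the edge of height $1$ to a point gives a triangle with orders $x^2$, $y^2$, and $h(\rho+nh)$. This is the triangle of $\Proj(y^2,x^2,h\ell)$. So it is enough to mutate~\eqref{eq:start} to a final quadrilateral.

\subsection{A sequence of quadrilaterals}
Rescale the axes so that the lattice becomes $k\Z\times\sqrt n\,\Z$. In this section put $\vartheta=k\sqrt n$ and $U_i=U_i(\vartheta)$. The shear $(p,q)\mapsto(p+\vartheta q,q)$ preserves this lattice. It also preserves the image of the lattice under the rotation $(p,q)\mapsto(-q,p)$. Define $L_i$, for $i\in\Z$, by
$$L_0=\sqrt n\,h,\qquad L_1=k\alpha,\qquad L_{i+1}=\vartheta L_i-L_{i-1}.$$
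Let $Q_i$ be the convex hull of the four points
$$(-L_{i+1},-L_i),\quad(L_{i-1},-L_i),\quad(L_{i-1}-\rho kU_{i-1},\,\rho kU_i-L_i),\quad(-L_{i+1},L_{i+2}),$$
taken in the lattice rotated $i$ times. Then $Q_0$ is the triangle~\eqref{eq:start}.

Suppose that $Q_i$ is a Fano polygon with these points in anticlockwise order on its boundary, and that
\begin{equation}\label{eq:continue}
0\leq\rho kU_i\leq\vartheta L_{i+1}.
\end{equation}
Then the last three points make up the right-hand boundary. The mutation that applies our shear to this boundary collapses the bottom edge, and the result has vertices
$$(-L_{i+1},-L_i),\quad(\rho kU_{i+1}-L_{i+1},\,\rho kU_i-L_i),\quad(L_{i+3},L_{i+2}),\quad(-L_{i+1},L_{i+2}).$$
After the rotation this is $Q_{i+1}$.

\subsection{The infinite family}
In case~(a) we have $\vartheta=k$ and $x^2+y^2-kxy=1$. By Lemma~\ref{lem:chebyshev}, $(y,x)=(U_j,U_{j+1})$ with $0=U_0<\cdots<U_{j+1}$. We have
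$$L_i=2U_{i-1}+yU_{j-i}+xU_{j+1-i},$$
since both sides satisfy the same recurrence and agree for $i=0,1$. So~\eqref{eq:continue} holds for $0\leq i<j$, and we reach $Q_j$.

Here $L_j=2ky-x$ and $L_{j+1}=y$. The third vertex of $Q_j$ is $(kx-y,x)$, and it is now the highest. Mutating the bottom edge once more gives
$$\conv\{(-y,x-2ky),(2kx-y,x),(kx-y,x),(-y,x-ky)\}.$$
The lattice has covolume $k$, so the four cones have orders $2h$, $x^2$, $1$, $y^2$. The first and third edge vectors are $2k(x,y)$ and $-k(x,y)$. This quadrilateral is therefore final.

\subsection{The two sporadic pairs}
In cases~(b) and~(c) we have $\vartheta=2$ and $U_i=i$. In~(b), $L_i=\sqrt2\,(5-i)$ and~\eqref{eq:continue} holds for $0\leq i\leq2$. In~(c), $L_i=26-3i$ and~\eqref{eq:continue} holds for $0\leq i\leq6$. So we reach $Q_3$ and $Q_7$ respectively. Rescale the lattice to $\Z^2$, mutate the bottom edge to a point, and then mutate the edge whose cone is smooth. The successive lists of vertices are:
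$$
\begin{array}{l|l}
\text{(b)}&\text{(c)}\\\hline
(-1,-2),(3,-2),(1,1),(-1,0)&(-1,-5),(4,-5),(1,2),(-1,-1)\\
(-1,-2),(3,1),(1,1),(-1,0)&(-1,-5),(3,2),(1,2),(-1,-1)\\
(-1,-2),(3,1),(1,1),(-7,-5)&(-1,-5),(3,2),(1,2),(-15,-26)
\end{array}
$$
The last polygon in~(b) has orders $5,2,2,9$ and parallel edge vectors $(4,3)$ and $-2(4,3)$. The last polygon in~(c) has orders $13,4,4,49$ and parallel edge vectors $(4,7)$ and $-4(4,7)$. Both are final. This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{example}
By Lemma~\ref{lem:chebyshev}, the pairs $(a,b)$ in family~(a) are $(3,4)$ together with $\big(U_j(k)^2,U_{j+1}(k)^2\big)$ for integers $k^2\geq4$ and $j\geq2$. Taking $j=2$ and $k^2=4,5$, we find that $\Proj(4,9,143)$ is equivalent to $\Proj(1,64,143)$, and that $\Proj(5,16,399)$ is equivalent to $\Proj(1,125,399)$. By Theorem~\ref{thm:fake}, any chain of families joining an exceptional pair has to deform the non-$T$-singularity.
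\end{example}

\begin{example}\label{ex:content}
The planes $\Proj(9,25,221)$ and $\Proj(4,81,221)$ both have degree $17/13$, two primitive $T$-singularities, and a singularity $\frac1{221}(1,101)$. So they have the same singularity content. Their weights are minimal and do not form an exceptional pair, so they are not deformation equivalent. Coincidences of this kind should be compared with the inequivalent factorisations into two Dehn twists studied in~\cite{Aur15,Ore15}, which suggested looking for exceptional pairs.
\end{example}

\begin{remark}\label{rem:fake}
Further equivalences occur among fake planes, and the multiplicity need not be preserved. The triangle $\conv\{(-1,-1),(3,-1),(0,1)\}$ of $\Proj(1,3,4)$ mutates to the parallelogram $\conv\{(-1,-1),(1,-1),(2,1),(0,1)\}$. Mutating the edge whose cone is smooth gives a triangle with orders $2,2,12$, which has multiplicity two. We have not determined all such equivalences.
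\end{remark}

\end{document}
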